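\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\E{\operatorname{E}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\Sp{\operatorname{Sp}}
\def\Spin{\operatorname{Spin}}
\def\Hom{\operatorname{Hom}}
\def\Gal{\operatorname{Gal}}
\def\Trd{\operatorname{Trd}}
\def\CH{\operatorname{CH}}
\def\Sq{\operatorname{Sq}}
\def\cor{\operatorname{cor}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\rko}{\widetilde{ko}}

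\begin{document}

\title[Invariants of simple Lie groups of type $\bf E$]{Cohomological invariants and maximal abelian subgroups of simple Lie groups of type $\bf E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every cohomological invariant of the complex group $\E_8$ of degree at least seven vanishes on all torsors induced from finite abelian subgroups. In particular, no invariant of degree nine detects the maximal abelian subgroup $(\bbZ/2)^9$. For the simply connected group $\E_7$ we construct a nonzero invariant of degree seven.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we decide whether the largest finite maximal abelian subgroups of the simply connected groups of type $\bf E_7$ and $\bf E_8$ are detected by Galois cohomology. Let $G$ be a complex semisimple group. A \emph{cohomological invariant} of $G$ of degree $d$ is a map $H^1(K,G)\to H^d(K,\bbZ/n)$ which is functorial in the field $K\supset\bbC$. We say that it \emph{detects} a finite abelian subgroup $A$ if it is nonzero on some $G$-torsor induced from an $A$-torsor.

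Suppose that $A$ has rank $r$ and finite centralizer. Reichstein and Youssin \cite{RY} showed that the $G$-torsor induced from the generic $A$-torsor cannot be defined with fewer than $r$ parameters. For their subgroups of $\operatorname{G}_2$, $\operatorname{F}_4$ and simply connected $\E_6$, and for $(\bbZ/5)^3\subset\E_8$, this is explained by an invariant of degree $r$ which detects $A$. They asked whether such invariants also exist in the four remaining exceptional cases (\cite{RY}, Section 8; see also \cite{Garibaldi}). These are rank $7$ in simply connected $\E_7$, rank $8$ in adjoint $\E_7$, and the subgroups $(\bbZ/3)^5$ and $(\bbZ/2)^9$ of $\E_8$.

For $\E_8$ the expected invariants do not exist, and much more is true (Theorem \ref{T:E8}).
\begin{quote}\itshape
An invariant of $\E_8$ of degree $d\geq7$, or of degree $d\geq 4$ with $n$ odd, detects no finite abelian subgroup. In particular it vanishes on every $\E_8$-torsor over $\bbC((t_1))\cdots((t_r))$, for every $r$.
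\end{quote}
For simply connected $\E_7$ the answer is positive (Theorem \ref{T:E7}).
\begin{quote}\itshape
The simply connected group $\E_7$ has an invariant with values in $H^7(K,\bbZ/2)$ which detects a subgroup $\bbZ/4\times(\bbZ/2)^6$.
\end{quote}
Two questions are left open. We do not treat adjoint $\E_7$. We also do not exclude a nonzero invariant of $\E_8$, of degree nine or of another degree, which vanishes on all finite abelian subgroups. Such an invariant would say nothing about the torsors of Reichstein and Youssin.

The invariants of degree three of simply connected groups were determined by Rost \cite{GMS}, and those of higher degree for the smaller exceptional groups are treated in \cite{GMS} and \cite{Garibaldi}. For $\E_8$, Semenov \cite{Semenov} constructed an invariant of degree five which is defined only on torsors with trivial Rost invariant; see \cite{GHZ} for related work. The maximal abelian subgroups of the groups of type $\bf E$ and their Weyl groups were determined by Yu \cite{Yu}, extending the classification of elementary abelian subgroups in \cite{Adams}, \cite{Griess} and \cite{Yu-elementary}. Finite abelian subgroups have recently been applied to essential dimension \cite{Ofek} and to splitting fields of torsors over iterated Laurent series \cite{ORS}.

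The restriction of an invariant to an abelian subgroup is an alternating form preserved by the Weyl group. Together with Yu's results, this disposes of the odd primes. It gives no information in degree nine on $(\bbZ/2)^9$, because the top form there is preserved by all automorphisms and vanishes on all proper subgroups. The obstruction we find is a reciprocity law. Let $\Gamma=2^{5+10}$ be the centralizer of the Jordan subgroup $(\bbZ/2)^5$. It contains $31$ conjugates of $(\bbZ/2)^9$, and five residues turn an invariant of degree nine into an invariant of $\Gamma$ of degree four taking the same value on each of them. We prove that the $31$ values of any invariant of $\Gamma$ of degree four add up to zero. This is deduced from a criterion for arbitrary finite $2$-groups with only real representations (Theorem \ref{T:four}), obtained by comparing algebraic and topological connective $K$-theory. The comparison is in the spirit of Totaro \cite{Totaro-torsion} and Yagita \cite{Yagita}, who used cobordism and Milnor operations to study cycles and coniveau on classifying spaces. A simpler law in degree three settles degrees seven and eight.

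The invariant of $\E_7$ is extracted from the Killing form. Here we rely on the work of Qu\'eguiner-Mathieu and Tignol \cite{QT1}, \cite{QT2} on involutions of degree $12$ and on groups of quaternion classes.

\section{Invariants and commuting elements}

All fields contain $\bbC$, and we identify $\mu_m$ with $\bbZ/m$ by means of $e^{2\pi i/m}$. For a smooth irreducible variety $X$, let $\cH^d$ be the Zariski sheaf associated with $U\mapsto H^d(U,\bbZ/n)$. Given an invariant $a$ of degree $d$ and a torsor over $X$, the value of $a$ at the generic point lies in $H^0(X,\cH^d)$, and it specializes to the value of $a$ on every fiber (\cite{GMS}, Part I, Sections 11 and 12).

The field $K_d=\bbC((t_1))\cdots((t_d))$ has Galois group $\widehat{\bbZ}^d$, and $H^d(K_d,\bbZ/n)=\bbZ/n$. Commuting elements $g_1,\dots,g_d\in G$ of finite order therefore define a $G$-torsor over $K_d$. Denote by
\[a(g_1,\dots,g_d)\in\bbZ/n\]
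the value of $a$ on it. This is unchanged by simultaneous conjugation. For reductive $G$ there is a finite subgroup from which all $G$-torsors over all fields are induced \cite{CGR}, so every $G$-torsor over $K_d$ arises in this way.

\begin{lemma}\label{L:forms}
Let $a$ be an invariant of $G$ of degree $d\geq1$.
\begin{enumerate}
\item On a finite abelian subgroup $A$, the function $a(g_1,\dots,g_d)$ is multiplicative in each variable and alternating. It determines the values of $a$ on all torsors induced from $A$, and it is nonzero if and only if $a$ detects $A$.
\item Let $\Gamma$ be a finite subgroup and let $z_1,\dots,z_k$ be central in $\Gamma$. There is an invariant $c$ of $\Gamma$ of degree $d-k$ with
\[c(g_1,\dots,g_{d-k})=a(g_1,\dots,g_{d-k},z_1,\dots,z_k).\]
\item If $k=d-1$ in $(2)$, then $g\mapsto c(g)$ is a homomorphism on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
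For (1), write $A=\prod_{i=1}^r\mu_{m_i}$. Every $A$-torsor over a field is a fiber of the Kummer covering of $X=\mathbb{G}_m^r$. The group $H^0(X,\cH^d)$ is the $d$-th exterior power of $H^1(X,\bbZ/n)$, so $a$ gives an alternating form on $\bbZ^r$. Evaluation at monomial points shows that $a(g_1,\dots,g_d)$ is the value of this form on any lifts of the $g_i$.

For (2) it is enough to treat $k=1$. Since $\Gal(K((t)))=\Gal(K)\times\widehat{\bbZ}$, a homomorphism $\Gal(K)\to\Gamma$ and the element $z_1$ together give a torsor over $K((t))$. Apply $a$ and take the coefficient of $(t)$ in
\[H^d(K((t)),\bbZ/n)=H^d(K,\bbZ/n)\oplus H^{d-1}(K,\bbZ/n)\cup(t).\]

For (3), let $X=U/\Gamma$, where $U$ is a simply connected open subset of a representation and $\Gamma$ acts freely on $U$. Then $H^0(X,\cH^1)=H^1(X,\bbZ/n)=\Hom(\Gamma,\bbZ/n)$.
\end{proof}

We call $c$ the \emph{residue} of $a$ along $z_1,\dots,z_k$. For an elementary abelian $2$-subgroup $E$ of rank $d$, define $\langle a,E\rangle\in\bbF_2$ to be $1$ if $a$ detects $E$, and $0$ otherwise. Let $x_1,\dots,x_d$ be coordinates on $E$, so that $H^*(E,\bbF_2)=\bbF_2[x_1,\dots,x_d]$. If $n$ is even, the restriction of $a$ to $E$ is the invariant given by the image of $\langle a,E\rangle x_1\cdots x_d$ in $H^d(E,\bbZ/n)$.

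\section{Simple Lie group of type $\bf E_7$}

Let $G$ be the simply connected group $\E_7$. For a torsor under $G$ or under a subgroup of $G$, let $\kappa$ be the class in the Witt ring $W(K)$ of the Killing form of the twisted Lie algebra $\fre_7$. All constants are squares. Hence the normalization of the Killing form does not matter, and $2=0$ in $W(K)$.

Let $I$ be the fundamental ideal of $W(K)$, and let $e_m:I^m/I^{m+1}\to H^m(K,\bbZ/2)$ be the isomorphism of \cite{OVV}. A Pfister form $\varphi=\pf{a_1,\dots,a_m}$ is determined by its symbol $e_m(\varphi)$. A scalar $u$ is a value of $\varphi$ if and only if $\langle u\rangle\varphi=\varphi$, if and only if $(u)\cup e_m(\varphi)=0$. We write $n_Q$ for the norm form of a quaternion algebra $Q$. By a theorem of Albert, if $Q\otimes Q'$ has index at most $2$, then $Q$ and $Q'$ have a common slot, and so $[Q]\cup[Q']=0$.

We also need a formula of Tao \cite{Tao}. Let $(A_1,\sigma_1)$, $(A_2,\sigma_2)$ be algebras with orthogonal involutions, of degrees congruent to $2$ modulo $4$ and of discriminants $d_1$, $d_2$. Then $\sigma_1\otimes\sigma_2$ has trivial discriminant, and the two components of its Clifford algebra have classes
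\begin{equation}\label{eq:Tao}
[A_1]+(d_1,d_2),\qquad[A_2]+(d_1,d_2).
\end{equation}
For an invertible pure quaternion $p\in Q$, the orthogonal involution $\sigma_p(x)=p^{-1}\bar xp$ has discriminant $p^2$. The involution $\sigma_p\otimes\sigma_{p'}$ is adjoint to the quadratic form
\[f_{p,p'}(x)=\Trd(\bar xpxp')\]
on $Q$. By \eqref{eq:Tao}, $f_{p,p'}$ is similar to the $2$-fold Pfister form with symbol $[Q]+(p^2,p'^2)$. It takes the value $\Trd(pp')$ at $x=1$. In particular $f_{p,p}\cong n_Q$.

\smallskip

Index seven mutually orthogonal roots of $G$ by the nonzero vectors $x\in\bbF_2^3$, and let $\chi$ run over the linear forms on $\bbF_2^3$. With the usual indexing, the corresponding subgroup is
\[H=\SL_2^7/\{((-1)^{\chi(x)})_x\}_{\chi},\]
and
\[\fre_7=\bigoplus_{x\neq0}\frs_x\oplus\bigoplus_{\chi\neq0}V_\chi,\qquad\frs_x\cong\mathfrak{sl}_2,\quad V_\chi=\bigotimes_{\chi(x)=1}\bbC^2.\]
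For each $x\neq 0$, the Lie algebra of $H$ and the three spaces $V_\chi$ with $\chi(x)=0$ span the Lie algebra of a subgroup $M_x\cong(\Spin_{12}\times\SL_2)/\mu_2$. An $H$-torsor gives quaternion algebras $Q_x$ with $[Q_x]+[Q_y]=[Q_{x+y}]$. Let $\kappa_\chi$ be the class of the Killing form on the twist of $V_\chi$. On the twist of $\frs_x$ the Killing form is the pure part of $n_{Q_x}$, so
\[\kappa+\langle1\rangle=\sum_{x\neq0}n_{Q_x}+\sum_{\chi\neq0}\kappa_\chi.\]

\begin{lemma}\label{L:E7-H}
For any $H$-torsor there are a $3$-fold Pfister form $\pi$, a $4$-fold Pfister form $\varphi$ and scalars $z_\chi$ such that $\sum_xn_{Q_x}=\pi+\varphi$ and $\kappa_\chi=\langle z_\chi\rangle\varphi$ for all $\chi\neq0$.
\end{lemma}

\begin{proof}
Fix $x\neq0$ and put $Q=Q_x$. The other six vectors form three pairs $\{y_i,y_i+x\}$. Write $Q=(a_i,b_i)$ and $Q_{y_i}=(a_i,u_i)$. Then
\[n_{Q_{y_i}}+n_{Q_{y_i+x}}=\pf{a_i}\langle u_i,u_ib_i\rangle=\langle u_i\rangle n_Q.\]
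Hence
\[\sum_yn_{Q_y}=n_Q\langle1,u_1,u_2,u_3\rangle=\pi+\langle u_1\rangle n_Q\pf{u_1u_2,u_1u_3},\]
where $\pi=n_Q\pf{u_1u_2u_3}$. The symbol of $\pi$ is $e_3$ of the left side, so $\pi$ does not depend on $x$. Thus $\pi$ is also divisible by $n_{Q_{y_i}}$, and $(u_i)\cup e_3(\pi)=0$. It follows that the symbol $s=[Q]\cup(u_i,u_j)$ is the same for the three pairs $i\neq j$, and that it equals $[Q]\cup(u_1u_2,u_1u_3)$. Let $\varphi$ be the Pfister form with symbol $s$. It represents $u_1$, so $\sum_yn_{Q_y}=\pi+\varphi$. In particular $\varphi$ does not depend on $x$.

Given $\chi\neq 0$, choose $x\neq0$ in its kernel. Then $\chi$ equals $1$ on two of the pairs, say those numbered $i$ and $j$. Choose pure quaternions $q_i\in Q$ with $q_i^2=a_i$. An orthogonal involution of degree $4$ is determined by its Clifford algebra (\cite{KMRT}, Section 15.B). So by \eqref{eq:Tao}, the product of the canonical involutions on $Q_{y_i}\otimes Q_{y_i+x}$ is isomorphic to the product of $(Q,\sigma_{q_i})$ with the adjoint involution of $\pf{u_i}$. Therefore $\kappa_\chi$ is similar to $\pf{u_i,u_j}f_{q_i,q_j}$, and hence to the Pfister form with symbol
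\[(u_i,u_j)\cup([Q]+(a_i,a_j))=s+[Q_{y_i}]\cup[Q_{y_j}]=s.\qedhere\]
\end{proof}

Let $\chi,\chi',\chi''$ be the nonzero linear forms vanishing at $x$, and let $\kappa(M_x)$ be the class of the Killing form of $\fre_7$ restricted to the twisted Lie algebra of $M_x$. By Lemma \ref{L:E7-H},
\begin{equation}\label{eq:Mx}
\kappa(M_x)+\langle1\rangle=\pi+\varphi\langle1,z_\chi,z_{\chi'},z_{\chi''}\rangle.
\end{equation}

\begin{lemma}\label{L:E7-M}
Every $M_x$-torsor is induced from an $H$-torsor for which $z_\chi z_{\chi'}z_{\chi''}$ is a value of $\varphi$.
\end{lemma}

\begin{proof}
An $M_x$-torsor gives an algebra with orthogonal involution $(A,\sigma)$ of degree $12$ and trivial discriminant. The $56$-dimensional representation of $G$ restricts to $(\bbC^{12}\otimes\bbC^2)\oplus\bbC^{32}$. Hence $A$ has index at most $2$ and one component of the Clifford algebra is split. By \cite{QT2}, Theorem 1.3, there is a decomposition
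\[(A,\sigma)\cong(A_0,\sigma_0)\otimes(D,\sigma_p),\qquad D\cong(d,d_0),\]
where $\sigma_0$ is an orthogonal involution of degree $6$ and discriminant $d_0$, and $d=p^2$.

Write $\sigma_0$ as the adjoint of a skew-hermitian form $\langle p_1,p_2,p_3\rangle$ over a quaternion algebra $D'$. Put $d_i=p_i^2$ and $g_{ij}=\frac12\Trd(p_ip_j)$, so that $d_0=d_1d_2d_3$ modulo squares. Replacing each $p_i$ by $\bar yp_iy$ for a general $y$, we may assume that all $g_{ij}\neq0$. Now $(A,\sigma)$ is an orthogonal sum of three involutions $\sigma_{p_i}\otimes\sigma_p$ of degree $4$ and trivial discriminant, and this reduces the torsor to $H$.

The three spaces $V_\chi$ become the off-diagonal blocks in the Lie algebra of skew elements of $A$. On the block $(i,j)$, the form $X\mapsto\Trd(X^2)$ is
\[\langle d_jd\rangle f_{p_i,p_j}\otimes f_{p,p}.\]
This is $\langle d_jdg_{ij}\rangle$ times the Pfister form with symbol $([D']+(d_i,d_j))\cup[D]$. As $A$ has index at most $2$, we have $[D']\cup[D]=0$. So the symbol is $(d,d_1,d_2,d_3)$. Thus $\varphi=\pf{d,d_1,d_2,d_3}$, and the three scalars may be taken to be $g_{12}$, $g_{13}$, $g_{23}$.

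The Gram determinant of three pure quaternions is a square, possibly zero. Writing it as $w^2$, we get
\[2g_{12}g_{13}g_{23}=w^2+d_1g_{23}^2+d_2g_{13}^2+d_3g_{12}^2-d_1d_2d_3.\]
The right side is a value of $\pf{d_1,d_2,d_3}$, and hence of $\varphi$.
\end{proof}

\begin{prop}\label{P:E7-Killing}
For any $H$-torsor and any basis $\chi_1,\chi_2,\chi_3$ of the linear forms,
\[\kappa+\langle1\rangle=\pi+\varphi\pf{z_{\chi_1},z_{\chi_2},z_{\chi_3}}.\]
\end{prop}

\begin{proof}
The left side of \eqref{eq:Mx} depends only on the induced $M_x$-torsor. Computing it with the reduction of Lemma \ref{L:E7-M}, we see that it is congruent modulo $I^6$ to a $3$-fold Pfister form. Comparison of $e_3$ shows that this Pfister form is $\pi$. So for the given $H$-torsor, $\varphi\langle1,z_\chi,z_{\chi'},z_{\chi''}\rangle\in I^6$. Applying $e_5$, we find that $z_\chi z_{\chi'}z_{\chi''}$ is a value of $\varphi$. This holds for every $x$. Thus $\chi\mapsto z_\chi$ is multiplicative modulo values of $\varphi$, and the formula follows.
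\end{proof}

Let $\mathbf i,\mathbf j\in\SL_2$ be the usual generators of the quaternion group. In $H$, let $F_0$ be the subgroup generated by the center $Z(H)\cong(\bbZ/2)^4$, the element $(\mathbf j,\dots,\mathbf j)$ and the elements $(\mathbf i^{\chi(x)})_x$. It is isomorphic to $\bbZ/4\times(\bbZ/2)^6$, and it fixes no nonzero vector of $\fre_7$.

\begin{theorem}\label{T:E7}
For any $\E_7$-torsor over $K$, the form $\kappa+\langle1\rangle$ becomes the sum of a $3$-fold Pfister form $\pi$ and a $7$-fold Pfister form $\rho$ over an extension of odd degree. There is a unique invariant $a:H^1(K,\E_7)\to H^7(K,\bbZ/2)$ which equals $e_7(\rho)$ whenever such a decomposition exists. It detects $F_0$.
\end{theorem}

\begin{proof}
Every torsor reduces to the normalizer of a maximal torus, and the Weyl group of $M_x$ has index $63$ in that of $G$. So over some extension $K'/K$ of odd degree the torsor reduces to $M_x$. Lemma \ref{L:E7-M} and Proposition \ref{P:E7-Killing} give the decomposition over $K'$. It is unique, since $e_3$ determines $\pi$.

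Put $a=\cor_{K'/K}e_7(\rho)$. Let $K''/K$ be any extension over which there is a decomposition $\pi''+\rho''$. Splitting $K'\otimes_KK''$ into fields and using uniqueness, we obtain
\[a_{K''}=[K':K]\,e_7(\rho'')=e_7(\rho'').\]
Restriction to $K'$ is injective, so this property characterizes $a$. Hence $a$ is independent of $K'$ and functorial in $K$.

Over $K=\bbC(t,s_1,s_2,s_3)$ there is an $F_0$-torsor with $Q_x=(t,s_1^{x_1}s_2^{x_2}s_3^{x_3})$. For it $\pi=0$ and $\varphi=\pf{t,s_1,s_2,s_3}$. The center $Z(H)$ acts on $V_{\chi_1},V_{\chi_2},V_{\chi_3}$ by independent characters. So twisting by a $Z(H)$-torsor over $K(y_1,y_2,y_3)$ replaces $z_{\chi_i}$ by $y_iz_{\chi_i}$. On the resulting $F_0$-torsor,
\[a=(t,s_1,s_2,s_3,y_1z_{\chi_1},y_2z_{\chi_2},y_3z_{\chi_3})\neq0.\qedhere\]
\end{proof}

\section{Invariants of degree three and four of finite $2$-groups}

In this section $\Gamma$ is any finite $2$-group and $n$ is a power of $2$. Let $ku$, $ko$ be the connective, and $KU$, $KO$ the periodic, topological $K$-theory spectra. For a class $z$ in $ku$-cohomology or integral cohomology, write $\bar z$ for its image in cohomology modulo $2$. Let $\beta$ be the integral Bockstein, and let $\delta:H\bbZ\to\Sigma^3ku$ be the boundary map of the Bott sequence $\Sigma^2ku\to ku\to H\bbZ$. The reduction of $\delta$ is $\Sq^3$. Therefore the class $\delta\beta(x_1x_2x_3x_4)$ on $(\bbZ/2)^4$ has reduction
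\[\Delta=\sum x_i^4x_j^2x_kx_l,\]
the sum of the twelve distinct monomials of this shape.

\begin{lemma}\label{L:lift}
Let $c$ be an invariant of $\Gamma$ of degree $d$.
\begin{enumerate}
\item If $d=3$, there is $z\in H^4(B\Gamma,\bbZ)$ such that, for every elementary abelian subgroup $E$ of rank $3$, the class $\bar z|_E+\langle c,E\rangle\Sq^1(x_1x_2x_3)$ is a square.
\item If $d=4$, there is $z\in ku^8(B\Gamma)$ such that, for every elementary abelian subgroup $L$ of rank $4$, the class $\bar z|_L+\langle c,L\rangle\Delta$ is a square.
\end{enumerate}
\end{lemma}

Part (1) is a form of a known description of invariants of degree three (cf.\ \cite{Peyre}).

\begin{proof}
We work in the stable motivic homotopy category over $\bbC$. Let $\operatorname{Re}$ be Betti realization and let $R$ be its right adjoint. For a motivic spectrum $M$, let $CM$ be the cofiber of $M\to R\operatorname{Re}M$. The functor $C$ is exact, and for smooth $X$ there is an exact sequence
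\[M^{p,q}(X)\to(\operatorname{Re}M)^p(X(\bbC))\to CM^{p,q}(X)\to M^{p+1,q}(X).\]

Choose polynomial generators $a_i$ of $MU_*$ with $ku=MU/(a_2,a_3,\dots)$, and put $kgl=MGL/(a_2,a_3,\dots)$. By the Hopkins--Morel theorem \cite{Hoyois} there is a cofiber sequence $\Sigma^{2,1}kgl\to kgl\to M\bbZ$, and it realizes to the Bott sequence. The groups $MGL^{p,q}(X)$ vanish for $p>2q$, so the same holds for $kgl$ and $M\bbZ$. Hence
\begin{align*}
CM\bbZ^{4,2}(X)&=H^4(X(\bbC),\bbZ)/\CH^2(X),\\
Ckgl^{8,4}(X)&=ku^8(X(\bbC))/kgl^{8,4}(X).
\end{align*}
By the Beilinson--Lichtenbaum theorem \cite{Voevodsky}, the complex $\bbZ/n(q)$ is the truncation in degrees $\leq q$ of the derived direct image of $\bbZ/n$ from the classical to the Zariski topology. Thus
\[C(M\bbZ/n)^{q+1,q}(X)=H^0(X,\cH^{q+1}).\]
The Bockstein $M\bbZ/n\to\Sigma^{1,0}M\bbZ$ and the boundary $M\bbZ\to\Sigma^{3,1}kgl$ now give natural maps
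\begin{align*}
H^0(X,\cH^3)&\to H^4(X(\bbC),\bbZ)/\CH^2(X),\\
H^0(X,\cH^4)&\to ku^8(X(\bbC))/kgl^{8,4}(X).
\end{align*}
They send the image of a class $x\in H^*(X(\bbC),\bbZ/n)$ to $\beta x$ and to $\delta\beta x$ respectively.

Take $X=U/\Gamma$, where $U$ is open in a representation, $\Gamma$ acts freely on $U$, and the complement of $U$ has large codimension. Let $z$ represent the image of $c$ under the appropriate map. In case (2), pull back to $U/L$. By naturality, $z$ differs there from $\langle c,L\rangle\delta\beta(x_1x_2x_3x_4)$ by an algebraic class. The reduction of that class comes from $\CH^4(BL)$. The ring $\CH^*(BL)$ is generated by first Chern classes of characters \cite{Totaro-Chow}, so the reduction is a square. Case (1) is the same.

We have thus found a suitable $z$ on every large skeleton of $B\Gamma$. Since $B\Gamma$ is rationally acyclic, the restriction maps between the groups $ku^8$ of successive skeleta have finite image. So the classes can be chosen compatibly, and then they lift to $B\Gamma$.
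\end{proof}

\begin{prop}\label{P:three}
Let $E_1,\dots,E_s$ be elementary abelian subgroups of $\Gamma$ of rank $3$. Suppose that $\sum_i|E_i\cap\mathcal C|$ is even for every conjugacy class $\mathcal C$ of involutions. Then $\sum_i\langle c,E_i\rangle=0$ for every invariant $c$ of degree $3$.
\end{prop}

\begin{proof}
Take $z$ as in Lemma \ref{L:lift}. For an involution $g$, let $f(g)\in\bbF_2$ be the restriction of $\bar z$ to $\langle g\rangle$. This is a class function. For $g\in E_i$ it is the value at $g$ of the polynomial $\bar z|_{E_i}$. The sum of the values of a polynomial on $\bbF_2^3$ counts its monomials which involve all three variables. There are three of these in $\Sq^1(x_1x_2x_3)$ and none in the square of a quadratic form. Hence $\langle c,E_i\rangle=\sum_{1\neq g\in E_i}f(g)$, and we sum over $i$.
\end{proof}

For degree four we replace involutions by classes in $\rko_4(B\Gamma)$. Recall that $\rko_1(X)=H_1(X,\bbZ)$ for connected $X$. If $L$ is an elementary abelian subgroup with basis $g_1,\dots,g_4$, let $[L]$ be the product of the four classes $g_i\in\rko_1(B\langle g_i\rangle)$.

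Fix a spin structure on $\bbR P^3$. For an involution $g$ and an element $h\in C_\Gamma(g)$, multiply $[\bbR P^3]\in ko_3(B\langle g\rangle)$ by $h\in\rko_1(BC_\Gamma(g))$. Denote the image of this product under $B\langle g\rangle\times BC_\Gamma(g)\to B\Gamma$ by
\[[g|h]\in\rko_4(B\Gamma).\]
It is invariant under simultaneous conjugation, and $h\mapsto[g|h]$ is a homomorphism on $C_\Gamma(g)$.

\begin{lemma}\label{L:ko}
For an elementary abelian $2$-group $E$, the map $\rko_4(BE)\to H_4(BE,\bbF_2)$ is injective. In particular $[L]$ has order at most $2$ and does not depend on the basis. Moreover:
\begin{enumerate}
\item for distinct commuting involutions $g,h$, one has $[g|g]=0$ and $[g|h]+[h|g]=[gh|g]$;
\item if $L=L'\times\langle h\rangle$, then $[L]=\sum_{1\neq g\in L'}[g|h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reduced integral homology of $BE$ is killed by $2$, so it embeds in homology modulo $2$, with annihilator the image of $\Sq^1$. It suffices to show that the terms $H_3(BE,\bbF_2)$ and $H_2(BE,\bbF_2)$ of total degree $4$ in the Atiyah--Hirzebruch spectral sequence are boundaries. They receive differentials from $H_5(BE,\bbZ)$ and $H_4(BE,\bbF_2)$, dual to $\Sq^2$. The second is onto because $\Sq^2u=u^2\neq0$ for nonzero $u\in H^2$. The first is onto because, for nonzero $u\in H^3$, we have $\Sq^1\Sq^2u=u^2\neq0$, so that $\Sq^2u$ is not in the image of $\Sq^1$.

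The identities can now be tested against quartic polynomials $f\in H^4(E,\bbF_2)$. The pairing of $f$ with $[g|h]$ is the derivative of $f$ at $g$ in the direction $h$. This vanishes for $h=g$. If $f=\sum c_ix^iy^{4-i}$ in the coordinates dual to $g,h$, then the three terms in (1) give $c_3$, $c_1$ and $c_3+c_1$. In (2), both sides give the coefficient of $x_1x_2x_3x_4$.
\end{proof}

\begin{theorem}\label{T:four}
Suppose that every complex representation of $\Gamma$ is defined over $\bbR$. Let $L_1,\dots,L_s$ be elementary abelian subgroups of rank $4$ such that
\begin{enumerate}
\item $\sum_i[L_i]=0$ in $\rko_4(B\Gamma)$;
\item $\sum_i\dim M^{L_i}\equiv s\dim M\pmod2$ for every representation $M$ of $\Gamma$.
\end{enumerate}
Then $\sum_i\langle c,L_i\rangle=0$ for every invariant $c$ of $\Gamma$ of degree $4$.
\end{theorem}

\begin{proof}
Take $z\in ku^8(B\Gamma)$ as in Lemma \ref{L:lift}. By the completion theorem \cite{AS}, its image $\rho\in KU^8(B\Gamma)=KU^0(B\Gamma)$ is a $\bbZ_2$-linear combination of virtual representations of dimension zero. By hypothesis $\rho$ comes from $KO^8(B\Gamma)$.

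Let $r:ku\to\Sigma^2ko$ be the boundary map of the Wood sequence $\Sigma ko\to ko\to ku$. Then $r(z)\in ko^{10}(B\Gamma)$ vanishes in $KO^{10}(B\Gamma)$. So it is the boundary of a reduced class $y\in J^9(B\Gamma)$, where $J$ is the cofiber of $ko\to KO$. Let $J'$ be $J$ with coefficients in $\bbQ/\bbZ$. Since $B\Gamma$ is rationally acyclic, we may regard $y$ as a class in $J'^{\,8}(B\Gamma)$. The spectrum $J'$ is a $ko$-module, and its highest nonzero homotopy group is $\pi_{-4}J'=\bbQ/\bbZ$. Pairing with $y$ therefore gives a homomorphism
\[\theta:\rko_4(B\Gamma)\to\bbQ/\bbZ.\]
Identify $\frac12\bbZ/\bbZ$ with $\bbF_2$. We claim that, for every elementary abelian subgroup $L$ of rank $4$,
\begin{equation}\label{eq:four}
\langle c,L\rangle=\theta([L])+\dim\rho^L\pmod2.
\end{equation}
The theorem follows by summing over the $L_i$, because $\dim\rho=0$.

Let $P$ be the smash product of four copies of $\bbR P^\infty$. It is a stable summand of $BL$. It is $3$-connected, $H_4(P,\bbZ)=\bbZ/2$, and its bottom class is $[L]$. We use reduced cohomology for $P$. Let $u\in ku^8(P)$ be the product of the first Chern classes of the coordinate characters $\chi_1,\dots,\chi_4$, and let $w=\delta\beta(x_1x_2x_3x_4)$. Their reductions are $\bar u=x_1^2x_2^2x_3^2x_4^2$ and $\bar w=\Delta$.

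The group $KU^8(P)\cong\bbZ_2$ is generated by $\prod_i(\chi_i-1)$, the image of $u$. The kernel of $ku^8(P)\to KU^8(P)$ is the image of $(KU/ku)^7(P)=H^5(P,\bbZ)=\bbZ/2$. It contains $w\neq0$. So the restriction of $z$ to $P$ has the form
\[z|_P=\lambda u+\epsilon w,\qquad\lambda\in\bbZ_2,\quad\epsilon\in\bbF_2.\]
The coefficient of $x_1^4x_2^2x_3x_4$ in $\bar z|_L$ shows that $\epsilon=\langle c,L\rangle$.

By connectivity, $J^9(P)=H^4(P,\bbQ/\bbZ)=\bbZ/2$, and $y|_P\neq0$ if and only if $\theta([L])\neq0$. All classes in $KU^8(P)$ are real, so $r(ku^8(P))$ lies in the image of $J^9(P)\to ko^{10}(P)$. Now
\[\Sq^2\bar u=\Sq^2\bar w=(x_1^2+x_2^2+x_3^2+x_4^2)\,x_1^2x_2^2x_3^2x_4^2\neq0,\]
while $\Sq^2$ kills the reduction of any class coming from $ko$. Hence $r(u)$ and $r(w)$ are both nonzero. It follows that $J^9(P)\to ko^{10}(P)$ is injective, with nonzero element $r(u)=r(w)$. Therefore $\theta([L])=\lambda+\epsilon$ modulo $2$.

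It remains to prove that $\lambda\equiv\dim\rho^L$. Write
\[\rho|_L=\sum_{\emptyset\neq S\subset\{1,2,3,4\}}\lambda_S\prod_{i\in S}(\chi_i-1).\]
Then $\dim\rho^L\equiv\sum_S\lambda_S$, and the last coefficient is $\lambda$. For $|S|<4$, restrict to the smash product of the copies of $\bbR P^2$ indexed by $S$. There $z$ vanishes, as the dimension is less than $8$, whereas $\prod_{i\in S}(\chi_i-1)$ has order $2$ by the K\"unneth theorem. So $\lambda_S$ is even. This proves \eqref{eq:four}.
\end{proof}

\section{The centralizer of the Jordan subgroup $(\bbZ/2)^5$}\label{S:Jordan}

From now on $G=\E_8$, with Lie algebra $\frg$. Let $T$ be a maximal torus and let $S=\{s\in T:s^2=1\}$. The root lattice gives $S$ a nondegenerate quadratic form $q$ of plus type, with polar form $b$. The elements with $q=1$ are the $120$ elements $\alpha^\vee(-1)$, and
\[\alpha(s)=(-1)^{b(\alpha^\vee(-1),s)}\qquad(s\in S).\]
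The elements with $q=1$ have trace $24$ on $\frg$, and the other involutions in $S$ have trace $-8$. The Weyl group maps onto $\operatorname{O}(S,q)$ with kernel $\{\pm1\}$. The lifts of $-1$ to $N_G(T)$ are involutions of trace $-8$, all conjugate under $T$. Fix such a lift $\nu$, and a totally singular subgroup $Z\subset S$ of rank $4$. Let
\[A=S\times\langle\nu\rangle,\qquad B=Z\times\langle\nu\rangle,\qquad\Gamma=C_G(B).\]
The groups $B$ and $\Gamma$ were found by Alekseevskii \cite{Alekseevskii} and Thompson \cite{Thompson}. We derive their structure in the form we need.

Let $V=\Hom(B,\bbF_2)$. All involutions in $B$ have trace $-8$. So the trivial character of $B$ does not occur in $\frg$, and each nonzero $v\in V$ has an eigenspace $\frh_v$ of dimension $8$. In particular $\Gamma$ is finite. The space $\frh_v$ is abelian, and it is the complexification of a subspace of a $B$-stable compact form. Hence it is the Lie algebra of a maximal torus $T_v$.

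Define $S_v$, $q_v$, $b_v$ for $T_v$ as above, and put
\[Z_v=\ker v,\qquad A_v=S_vB.\]
The group $Z_v$ centralizes $T_v$, so it is a totally singular subgroup of $S_v$ of rank $4$. The other elements of $B$ act on $\frh_v$ by $-1$. Thus $A_v\subset\Gamma\subset N_G(T_v)$, and the pair $(A_v,S_v)$ is conjugate to $(A,S)$. The form $b_v$ identifies
\[S_v/Z_v=\Hom(Z_v,\bbF_2)=V/\langle v\rangle.\]
For each $v\neq0$, choose a totally singular complement $L_v$ of $Z_v$ in $S_v$.

The kernel of the action of $\Gamma$ on $S_v$ is $A_v$. The image consists of all isometries which fix $Z_v$ pointwise, since a lift of such an isometry can be modified by $T_v$ so as to centralize $B$. These isometries are the maps
\begin{equation}\label{eq:Siegel}
s\mapsto s\cdot N(sZ_v),
\end{equation}
where $N$ is an alternating form on $S_v/Z_v$, regarded as a map to $Z_v$. Therefore $|\Gamma|=2^{15}$ and $[\Gamma,S_v]\subset Z_v$.

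Let $\ell\subset V$ be a plane, that is, a subspace of dimension $2$, and let $\ell^\perp\subset B$ be its annihilator. The connected centralizer $H_\ell$ of $\ell^\perp$ has Lie algebra $\bigoplus_{0\neq v\in\ell}\frh_v$. For $0\neq v\in\ell$, its pairs of roots with respect to $T_v$ correspond to the set
\[R_\ell=\{r\in S_v:q_v(r)=1,\ r\text{ lies over }\ell/\langle v\rangle\}.\]
This is a coset of $\ell^\perp$, and its eight elements are mutually orthogonal. So $H_\ell$ has type $8A_1$, and $R_\ell$ is the set of central involutions of its factors $\SL_2$. In particular $R_\ell$ does not depend on $v$. The center of $H_\ell$ has order $16$, so it equals $\ell^\perp\cup R_\ell$.

The simple ideal $\frs_r$ belonging to $r\in R_\ell$ is the sum of the three lines $\frs_r\cap\frh_v$ with $0\neq v\in\ell$. An element $s\in S_v$ fixes $\frs_r\cap\frh_v$ pointwise and acts on the other two lines by $(-1)^{b_v(r,s)}$.

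\begin{lemma}\label{L:triple}
Let $r\in R_\ell$ and $e\in V-\ell$. For each nonzero $v\in\ell$, let $s_v\in S_v$ lie over $e$ and satisfy $b_v(r,s_v)=0$. Then the product of the three elements $s_v$ belongs to $\ell^\perp\cup R_\ell$.
\end{lemma}

\begin{proof}
For $z\in\ell^\perp$ we have $b_v(rz,s_v)=e(z)$, which is independent of $v$. So on $\frs_{rz}$ the three elements either all act trivially, or act as the three nontrivial elements of a Klein four group. Their product is therefore central in $H_\ell$.
\end{proof}

\begin{lemma}\label{L:Gamma}
There is an isomorphism $\Lambda^2V\cong\Gamma/B$ which sends $v\wedge w\neq0$ to the image of $R_{\langle v,w\rangle}$. Under it $A_v/B=v\wedge V$, and the commutator map is the wedge product $\Lambda^2V\times\Lambda^2V\to\Lambda^4V=B$.
\end{lemma}

\begin{proof}
The image of $R_{\langle v,w\rangle}$ is the element of $A_v/B=V/\langle v\rangle$ given by $w$. It is central in $\Gamma/B$, additive in $w$, and symmetric in $v$ and $w$. This defines a homomorphism from $\Lambda^2V$ to the center of $\Gamma/B$.

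The commutator of $R_\ell$ and $R_{\ell'}$ is trivial if $\ell\cap\ell'\neq0$, and it always lies in $(\ell+\ell')^\perp$. So commutators define a linear map $\Lambda^4V\to B$ which, under the identification $\Lambda^4V=B$, preserves every line. It is therefore a scalar. For $v\neq w$, some element of $S_w$ acts on $\frh_v$ by a non-scalar map, and hence acts nontrivially on $S_v$. Thus the scalar is $1$. The wedge product has zero radical, so $\Lambda^2V\to\Gamma/B$ is injective. Both groups have order $2^{10}$.
\end{proof}

\begin{lemma}\label{L:representations}
Every complex representation $M$ of $\Gamma$ is defined over $\bbR$, and $\sum_{v\neq0}\dim M^{L_v}\equiv\dim M\pmod2$.
\end{lemma}

\begin{proof}
Let $\ell=\langle v,w\rangle$ be a plane. The group $S_v$ acts on the eight lines $\frs_r\cap\frh_w$ by distinct characters. By \eqref{eq:Siegel}, $\Gamma$ is transitive on $R_\ell$, and so on these lines. Thus $\frh_w$ is irreducible. It is defined over $\bbR$, as $\Gamma$ acts through the Weyl group of $T_w$.

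If $M$ is irreducible with central character $w\neq0$ on $B$, then $\Hom(\frh_w,M)$ is a representation of the elementary abelian group $\Gamma/B$. So the irreducible representations of $\Gamma$ are the characters $\chi$ of $\Lambda^2V$ and the products $\frh_w\otimes\chi$. All are defined over $\bbR$.

A character $\chi$ is an alternating form on $V$, and it is trivial on $L_v$ exactly when $v$ lies in its radical. Since $\dim V$ is odd, the radical is nonzero. So the number of such $v\neq0$ is odd.

Now let $M=\frh_w\otimes\chi$. The group $L_w$ acts by scalars, so $\dim M^{L_w}$ is $0$ or $8$. For $v\neq w$, let $g$ be the element of $L_v$ lying over $w$. Then $R_\ell=\{gz:z\in Z_v,\ b_v(g,z)=1\}$. So $\frh_w|_{L_v}$ is the sum of the eight characters which are nontrivial on $g$. Hence $\dim M^{L_v}$ is $1$ if $\chi(v\wedge w)=-1$, and $0$ otherwise. The terms for $v$ and $v+w$ are equal, so the total is even.
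\end{proof}

\begin{lemma}\label{L:relation}
We have $\sum_{v\neq0}[L_v]=0$ in $\rko_4(B\Gamma)$.
\end{lemma}

\begin{proof}
First fix $v\neq 0$ and put $Y=S_v/Z_v$. All classes coming from $S_v$ are killed by $2$. Let $g\in S_v$ lie over a nonzero $y\in Y$, and let $y^\perp=\{z\in Z_v:b_v(g,z)=0\}$. The maps \eqref{eq:Siegel} with $N(y)=0$ fix $g$, and the values of these $N$ fill $y^\perp$. So $y^\perp$ consists of commutators in $C_\Gamma(g)$, and
\begin{equation}\label{eq:zero}
[g|h]=0\qquad\text{for }h\in\langle g\rangle y^\perp.
\end{equation}
Moreover, the elements over $y$ with a given value of $q_v$ form a coset of $y^\perp$, and they are conjugate under $\Gamma$. Thus for $\epsilon\in\bbF_2$ and $y'\in Y$ there is a well-defined class
\[d_\epsilon(y,y')=[g|h],\]
where $g,h\in S_v$ lie over $y,y'$ and satisfy $q_v(g)=\epsilon$, $b_v(g,h)=0$. It is additive in $y'$.

For independent $y,y'$, choose orthogonal $g,h$ over them with $q_v(g)=q_v(h)=\epsilon$. Then $q_v(gh)=0$, and Lemma \ref{L:ko}(1) gives
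\[d_\epsilon(y,y')+d_\epsilon(y',y)=d_0(y+y',y).\]
The right side does not depend on $\epsilon$. So $d_0+d_1$, extended by zero for $y=0$, is symmetric. It is therefore additive in $y$ as well.

Let $U\subset V$ be a hyperplane containing $v$, and let $e\in V-U$. The nonzero vectors of $U/\langle v\rangle$ add up to zero. By Lemma \ref{L:ko}(2),
\[[L_v]=\sum_{0\neq y\in U/\langle v\rangle}d_0(y,e)=\sum_{0\neq y\in U/\langle v\rangle}d_1(y,e).\]

Now fix $U$ and $e$, and let $v$ vary in $U$. For each plane $\ell\subset U$, choose $r_\ell\in R_\ell$ and elements $s_{\ell,v}$ as in Lemma \ref{L:triple}. The last formula gives
\[\sum_{0\neq v\in U}[L_v]=\sum_{\ell\subset U}\ \sum_{0\neq v\in\ell}[r_\ell|s_{\ell,v}]=\sum_{\ell\subset U}\Big[r_\ell\Big|\prod_{0\neq v\in\ell}s_{\ell,v}\Big].\]
Every term on the right is zero, by Lemma \ref{L:triple} and \eqref{eq:zero}. Finally sum over all hyperplanes $U$. Each nonzero $v$ lies in $15$ of them.
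\end{proof}

\begin{prop}\label{P:31}
If $n$ is a power of $2$, then $\sum_{v\neq0}\langle c,L_v\rangle=0$ for every invariant $c$ of $\Gamma$ of degree $4$.
\end{prop}

\begin{proof}
By Lemmas \ref{L:representations} and \ref{L:relation}, Theorem \ref{T:four} applies with $s=31$.
\end{proof}

Fix a basis $e_1,\dots,e_5$ of $V$, and put $U=\langle e_1,\dots,e_4\rangle$. For $1\leq i<j\leq4$, choose $r_{ij}\in R_{\langle e_i,e_j\rangle}$. By Lemma \ref{L:Gamma}, these six involutions generate an extraspecial group $\Gamma_0$ with center $U^\perp$ and quotient $\Lambda^2U$. Its squaring map is the Klein quadratic form. This form has $30$ maximal totally singular subspaces. They are the $15$ spaces $v\wedge U$ with $0\neq v\in U$, and the $15$ spaces $\Lambda^2U'$ with $U'$ a hyperplane of $U$. Lift them to subgroups $E_v$ and $E_{U'}$ of $\Gamma_0$, each isomorphic to $(\bbZ/2)^3$.

\begin{prop}\label{P:30}
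If $n$ is a power of $2$, then for every invariant $c$ of $\Gamma$ of degree $3$,
\[\sum_{0\neq v\in U}\langle c,E_v\rangle=\sum_{U'}\langle c,E_{U'}\rangle.\]
\end{prop}

\begin{proof}
A nonzero singular vector of $\Lambda^2U$ lies in six of the $30$ subspaces, and its two lifts are conjugate in $\Gamma_0$. Apply Proposition \ref{P:three} to $\Gamma_0$.
\end{proof}

\section{Simple Lie group of type $\bf E_8$}

We use the following results of \cite{Yu}, Section 5, on the compact form of $G$. For (2), see also \cite{Adams}, \cite{Griess} and \cite{Yu-elementary}.

\begin{prop}\label{P:Yu}
\begin{enumerate}
\item There are seven conjugacy classes of finite maximal abelian subgroups. Their isomorphism types are
\begin{gather*}
(\bbZ/5)^3,\quad(\bbZ/6)^3,\quad(\bbZ/3)^5,\quad(\bbZ/2)^9,\quad(\bbZ/2)^8,\\
\bbZ/4\times(\bbZ/2)^6,\quad(\bbZ/4)^3\times(\bbZ/2)^2.
\end{gather*}
The component group of an infinite maximal abelian subgroup is $(\bbZ/3)^3$, $(\bbZ/4)^3$ or an elementary abelian $2$-group.
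\item Every elementary abelian $2$-subgroup is conjugate into $A\cong(\bbZ/2)^9$ or into the maximal abelian subgroup $A'\cong(\bbZ/2)^8$. The Weyl group of $A'$ contains $\Hom(\bbF_2^6,\bbF_2^2)\rtimes\GL(2,\bbF_2)$ with its natural action. In particular it fixes no nontrivial element of $A'$.
\item The maximal abelian subgroup $(\bbZ/3)^5$ has Weyl group $\bbF_3^4\rtimes\operatorname{GSp}_4(\bbF_3)$. This preserves a symplectic hyperplane and is transitive on the elements outside it. It contains an element which acts by $-1$ on the quotient and by a similitude of multiplier $-1$ on the hyperplane.
\end{enumerate}
\end{prop}

In the next three propositions, $a$ is an invariant of $G$ and $n$ is a power of $2$.

\begin{prop}\label{P:nine}
If $a$ has degree $9$, then it does not detect $A$.
\end{prop}

\begin{proof}
Let $c$ be the residue of $a$ along a basis of $B$. It is an invariant of $\Gamma$ of degree $4$. Since $A_v=L_v\times B$ is conjugate to $A$, we have $\langle c,L_v\rangle=\langle a,A\rangle$ for all $31$ nonzero $v$. By Proposition \ref{P:31}, this common value is zero.
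\end{proof}

We note that $E_vB$ is a hyperplane of $A_v$. On the other hand, if $x\in\Lambda^2V$ satisfies $x\wedge\Lambda^2U'=0$, then $x\in\Lambda^2U'$. So by Lemma \ref{L:Gamma}, the group $E_{U'}B\cong(\bbZ/2)^8$ is its own centralizer in $G$. It is therefore conjugate to $A'$.

\begin{prop}\label{P:eight}
If $a$ has degree $8$, then it detects neither $A$ nor $A'$.
\end{prop}

\begin{proof}
An alternating $8$-form on $A$ corresponds to an element of $A$, and the element given by $a$ is fixed by $N_G(A)$. The elements of $T$ of order dividing $4$ normalize $A$ and move $\nu$ to any element of $\nu S$. So a fixed element lies in $S$. Since $N_G(A)$ induces all of $\operatorname{O}(S,q)$, it is trivial. Thus $a$ does not detect $A$.

Let $c$ be the residue of $a$ along a basis of $B$. Then $\langle c,E_v\rangle=0$ and $\langle c,E_{U'}\rangle=\langle a,A'\rangle$. Proposition \ref{P:30} gives $15\langle a,A'\rangle=0$.
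\end{proof}

\begin{prop}\label{P:seven}
If $a$ has degree $7$, then it detects none of the maximal abelian subgroups $A$, $A'$ and $\bbZ/4\times(\bbZ/2)^6$.
\end{prop}

\begin{proof}
An alternating $7$-form on $A'$ corresponds to an element of $A'$. So $a$ does not detect $A'$, by Proposition \ref{P:Yu}(2).

On $A$, the form $a$ corresponds to an $N_G(A)$-invariant alternating bilinear form $\psi$ on $A^*=\Hom(A,\bbF_2)$. For a subgroup $F$ of rank $7$, the number $\langle a,F\rangle$ is the value of $\psi$ on a basis of the annihilator of $F$. Let $\tau\in A^*$ have kernel $S$. Invariance under the maps $\chi\mapsto\chi+\chi(s)\tau$, for $s\in S$, gives
\[\chi(s)\psi(\tau,\chi')=\chi'(s)\psi(\tau,\chi)\]
for all $\chi,\chi',s$. Hence $\psi(\tau,\cdot)=0$, and $\psi$ is an $\operatorname{O}(S,q)$-invariant form on $S^*$. This module is absolutely irreducible, so $\psi=\lambda b$ for some $\lambda\in\bbF_2$. Consequently $\langle a,F\rangle=\lambda$ whenever $F\not\subset S$ and $b$ is nondegenerate on $F\cap S$.

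Let $c$ be the residue of $a$ along a basis of $Z_{e_5}$. Then $\langle c,E_{U'}\rangle=0$, because $a$ does not detect $A'$. For $0\neq v\in U$, consider $F=E_vZ_{e_5}\subset A_v$. It has rank $7$, and $Z_{e_5}\not\subset S_v$. So $F\cap S_v$ maps onto $U/\langle v\rangle$ with kernel $Z_v\cap Z_{e_5}$. This kernel is isotropic and pairs perfectly with $U/\langle v\rangle$. Thus $F\cap S_v$ is nondegenerate, and $\langle c,E_v\rangle=\lambda$. Proposition \ref{P:30} gives $15\lambda=0$. Hence $a$ does not detect $A$, and so it detects no elementary abelian $2$-subgroup.

Finally, let $\Omega\cong(\bbZ/2)^7$ be the preimage in $\Gamma$ of $\langle e_1\wedge e_2,e_1\wedge e_3\rangle$. The involutions $r_{14}$ and $r_{23}$ centralize $\Omega$. Their product $g$ has order $4$, with $g^2\in B$. The group $\langle\Omega,g\rangle\cong\bbZ/4\times(\bbZ/2)^6$ has finite centralizer. By Proposition \ref{P:Yu}(1), it is the maximal abelian subgroup of this type. Write it as $\langle g\rangle\times\langle z_1,\dots,z_6\rangle$. By Lemma \ref{L:forms}(3), applied to $\langle\Omega,r_{14},r_{23}\rangle$,
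\[a(g,z_1,\dots,z_6)=a(r_{14},z_1,\dots,z_6)+a(r_{23},z_1,\dots,z_6)=0.\qedhere\]
\end{proof}

\begin{theorem}\label{T:E8}
Let $a:H^1(K,\E_8)\to H^d(K,\bbZ/n)$ be a cohomological invariant. Suppose that $d\geq7$, or that $n$ is odd and $d\geq4$. Then $a$ vanishes on every torsor induced from a finite abelian subgroup. In particular it vanishes on every $\E_8$-torsor over $\bbC((t_1))\cdots((t_r))$, for every $r$.
\end{theorem}

\begin{proof}
We may assume that $n$ is a power of a prime $p$. A finite abelian subgroup of $G$ is conjugate into a maximal abelian subgroup $F$ of the compact form. Write $F$ as the product of a torus and a finite group $F'$. The torsion subgroup of a torus is divisible, so the form $a(g_1,\dots,g_d)$ vanishes when one argument lies in the torus. By Lemma \ref{L:forms}(1), it suffices to show that the form vanishes on the Sylow $p$-subgroup of $F'$. This is automatic if that subgroup has rank less than $d$.

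Let $p=2$ and $d\geq7$. By Proposition \ref{P:Yu}, only $A$, $A'$ and the maximal subgroup $\bbZ/4\times(\bbZ/2)^6$ need to be considered. These are covered by Propositions \ref{P:nine}, \ref{P:eight} and \ref{P:seven}.

Let $p$ be odd and $d\geq4$. Only $F=(\bbZ/3)^5$ needs to be considered. By Proposition \ref{P:Yu}(3), its Weyl group contains an element of determinant $-1$, so it preserves no nonzero alternating $5$-form. A nonzero invariant alternating $4$-form would have an invariant line as its radical. There is no such line: the lines in the symplectic hyperplane are permuted transitively by $\Sp_4(\bbF_3)$, and the other lines are permuted transitively by the Weyl group.
\end{proof}

\end{document}
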